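\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{tikz}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\newtheorem{problem}[theorem]{\bf Problem}

\begin{document}

\title{A simple counterexample to prism-hamiltonicity of 3-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is prism-hamiltonian if the Cartesian product $G\Box K_2$ has a Hamilton cycle.
In [S.~\v Spacapan, J.~Combin. Theory Ser.~B 146 (2021), 364--371] it was shown that infinitely
many 3-connected planar graphs are not prism-hamiltonian, contrary to a conjecture of Rosenfeld
and Barnette. We give a short proof with no case analysis: insert a fixed graph on 16 vertices
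into every face of a triangulation, and count paths. The resulting prisms do not even have a
Hamilton path. We also give a shorter proof for \v Spacapan's own graphs.
\end{abstract}

\noindent
{\bf Key words}: Hamiltonian cycle, planar graph, prism

\bigskip\noindent
{\bf AMS subject classification (2020)}: 05C10, 05C45

\section{Introduction}

By a theorem of Tutte \cite{tutte}, 4-connected planar graphs are hamiltonian. A 3-connected
planar graph need not have a Hamilton path, but Gao and Richter \cite{gao} showed that it
always has a {\em 2-walk}, that is, a closed spanning walk that visits no vertex more than twice.
A graph $G$ is {\em prism-hamiltonian} if its {\em prism} $G\Box K_2$ has a Hamilton cycle. This
property lies between having a Hamilton path and having a 2-walk, which suggests the following
conjecture. It is attributed to Rosenfeld and Barnette \cite{rosenfeld} and is stated in
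\cite{kaiser}.

\begin{conjecture}\label{conj}
The prism over every 3-connected planar graph is hamiltonian.
\end{conjecture}

The conjecture holds for cubic graphs \cite{paulraja}, for triangulations and bipartite graphs
\cite{bieb}, and for graphs of minimum degree at least four \cite{mindeg}. It was disproved by
\v Spacapan \cite{spacapan}, who defined 3-connected planar graphs $G_n$ and proved that they are
not prism-hamiltonian for $n>25$. He also remarked that for large $n$ their prisms have no Hamilton
path. Each $G_n$ is a long chain of blocks with two additional vertices, and the proof examines the
ways in which a Hamilton cycle can cross a section of the chain. Ikegami, Maezawa and Zamfirescu
\cite{ikegami} adapted his technique to obtain counterexamples with further properties, such as
bounded maximum degree. (For that paper we rely on the accounts in \cite{lo,mindeg}.) Lo \cite{lo}
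used similar chains to separate prism-hamiltonicity from related properties.

In this paper we dispense with the chain. We observe that the prism over a certain graph $D$ on 16
vertices has no Hamilton path, because $D$ has three branches and each of them needs an end of the
path. We then place $D$ in every face of a triangulation, and Euler's formula finishes the proof.
This gives infinitely many counterexamples, starting at 101 vertices, whereas $G_{26}$ has more
than 900. Section~\ref{main} contains the whole argument. In Section~\ref{original}, which is not
needed for the disproof, we recover the theorem on $G_n$ itself, with $n>25$ improved to $n>17$.

Two ingredients are borrowed. The parity obstruction in Lemmas~\ref{odd} and~\ref{tail} is due to
\v Spacapan \cite[Lemmas 2.4 and 2.1]{spacapan}, and we prove it here in the form we need.
Filling the faces of a triangulation and then deleting the old vertices is the classical way to
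obtain nonhamiltonian polyhedra, see \cite{moon} and \cite[Section 17.1]{grunbaum}. Our
contribution is the graph $D$, which allows the two to be combined.

\section{The counterexample}\label{main}

The prism $G\Box K_2$ has vertex set $V(G)\times\{0,1\}$. Its edges are the {\em horizontal}
edges $(u,j)(v,j)$, for $uv\in E(G)$ and $j\in\{0,1\}$, and the {\em vertical} edges $(v,0)(v,1)$.
We say that $(v,0)$ and $(v,1)$ lie {\em over} $v$, and over any set or subgraph that contains $v$.
We use two standard facts about a plane triangulation with $k\geq4$ vertices: it is 3-connected,
and it has $2k-4$ faces. We also use the following observation, in which $A$ is a nonempty set of
vertices of $G-v$.

\begin{itemize}
\item[$(*)$] Let $P$ be a Hamilton path of $G\Box K_2$ with no end over $A$. If $P$ enters and
leaves the vertices over $A$ only through vertices over $v$, then the inner vertices of the subpath
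of $P$ between $(v,0)$ and $(v,1)$ are exactly the vertices over $A$.
\end{itemize}

\noindent
Indeed, every maximal subpath of $P$ over $A$ is preceded by one of $(v,0),(v,1)$ and followed by
the other.

\begin{lemma}\label{odd}
Let $s$ and $t$ be distinct nonadjacent vertices of an odd cycle $K$. The vertices of $K\Box K_2$
cannot be partitioned into two paths, each with one end over $s$ and the other over $t$.
\end{lemma}

\proof
Suppose that they can. The four vertices over $s$ and $t$ are the ends of the paths, so the inner
vertices of each path lie over a single component of $K-\{s,t\}$. Both components must be covered.
Hence the paths project to walks from $s$ to $t$ in the two different arcs of $K$, and together
they have an odd number of horizontal edges. Adding the vertical edges over $s$ and $t$ gives a
Hamilton cycle of $K\Box K_2$. Like every cycle in a prism, it has an even number of vertical
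edges. So its length $2|V(K)|$ is odd, a contradiction.
\qed

\begin{lemma}\label{tail}
Let $K,s,t$ be as above, and let $Z$ be obtained from $K$ by attaching a connected graph with at
least two vertices at the single vertex $t$. Then no Hamilton path of $Z\Box K_2$ has both ends
over $s$.
\end{lemma}

\proof
Delete from such a path the vertices over $V(Z)\setminus V(K)$. By $(*)$ with $v=t$, what remains
is a pair of paths forbidden by Lemma~\ref{odd}.
\qed

From now on $Z$ is the 5-cycle $sptrq$ with a pendant edge $tw$. Let $D$ consist of three copies
of $Z$ that share the vertex $s$ and are otherwise disjoint (see Fig.~\ref{fig}).

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=0.85,
  dot/.style={circle,fill,inner sep=1.6pt}]
\begin{scope}[shift={(-7,1.7)}]
  \foreach \a in {0,120,240}{
    \begin{scope}[rotate=\a]
      \draw[very thick] (0,0)--(-0.5,-1)--(0,-1.7)--(0.5,-1.3)--(0.45,-0.65)--cycle;
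      \draw[very thick] (0,-1.7)--(0,-2.4);
      \node[dot] at (-0.5,-1) {};
      \node[dot] at (0,-1.7) {};
      \node[dot] at (0.5,-1.3) {};
      \node[dot] at (0.45,-0.65) {};
      \node[dot] at (0,-2.4) {};
    \end{scope}}
  \node[dot] at (0,0) {};
  \node at (0,0.45) {$s$};
\end{scope}
\node[dot,label=above:$s$] (s) at (0,4) {};
\node[dot,label=below:$u$] (u) at (-3.8,-1) {};
\node[dot,label=below:$v$] (v) at (3.8,-1) {};
\node[dot,label=right:$p$] (p) at (-0.8,2) {};
\node[dot,label=left:$q$] (q) at (0.7,2.4) {};
\node[dot,label=below:$r$] (r) at (0.8,1.4) {};
\node[dot,label=left:$t$] (t) at (0,0.8) {};
\node[dot,label=below:$w$] (w) at (0,-0.1) {};
\draw (s)--(u)--(v)--(s);
\draw (p)--(u)--(w)--(v)--(q);
\draw (v)--(r);
\draw[very thick] (s)--(p)--(t)--(r)--(q)--(s);
\draw[very thick] (t)--(w);
\end{tikzpicture}
\caption{The graph $D$, and a copy of $Z$ inside a face $suv$.}\label{fig}
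\end{center}
\end{figure}

\begin{lemma}\label{three}
The prism $D\Box K_2$ has no Hamilton path.
\end{lemma}

\proof
The graph $D-s$ has three components, so a Hamilton path would have no end over one of them.
By $(*)$ with $v=s$, it would contain a Hamilton path of a copy of $Z\Box K_2$ with both ends
over $s$. This contradicts Lemma~\ref{tail}.
\qed

We can now give the construction. Let $T$ be a plane triangulation with $k\geq5$ vertices. In each
face of $T$ place a new vertex and join it to the three vertices of that face. The result is a
triangulation $T'$, and each of its faces has the form $suv$, with $s$ new and $u,v\in V(T)$.
In each such face draw a copy of $Z$ attached at $s$, and add the edges $up,uw,vq,vr,vw$, as in
Fig.~\ref{fig}. Call the resulting plane graph $G_T$. Then $G_T-V(T)$ is the disjoint union of
$2k-4$ copies of $D$, one in each face of $T$. In particular, $G_T$ has $33k-64$ vertices.

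\begin{lemma}\label{conn}
The graph $G_T$ is 3-connected.
\end{lemma}

\proof
Every vertex outside $T'$ is joined to $s$, $u$ and $v$ by three paths that meet only in that
vertex:
\[
\begin{array}{c|ccccc}
 & p & q & r & t & w\\ \hline
\mbox{to } s & ps & qs & rqs & tps & wtps\\
\mbox{to } u & pu & qrtwu & rtwu & twu & wu\\
\mbox{to } v & ptrv & qv & rv & trv & wv
\end{array}
\]
If at most two vertices are deleted, what remains of $T'$ is connected, and every other remaining
vertex is still joined to it by one of these paths.
\qed

\begin{theorem}\label{thm}
For every plane triangulation $T$ with $k\geq5$ vertices, the prism over the 3-connected planar
graph $G_T$ has no Hamilton path. In particular, infinitely many 3-connected planar graphs are not
prism-hamiltonian.
\end{theorem}

\proof
Deleting the $2k$ vertices over $V(T)$ from a Hamilton path would leave at most $2k+1$ paths, each
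lying over one copy of $D$. By Lemma~\ref{three}, each of the $2k-4$ copies needs at least two of
them. Hence $4k-8\leq 2k+1$, which is false for $k\geq5$.
\qed

\section{The original counterexample}\label{original}

We recall what we need about the graphs $G_n$ of \cite{spacapan}. The graph $H_i$ is a chain of
three blocks $J_i,L_i,R_i$, which lead from $a_i$ to $b_i$, from $b_i$ to $c_i$, and from $c_i$ to
$d_i$, respectively.

\begin{itemize}
\item[(i)] $R_i$ is an odd cycle in which $c_i$ and $d_i$ are not adjacent.
\item[(ii)] $J_i-\{a_i,b_i\}$ and $L_i-\{b_i,c_i\}$ have two components each, which we call
{\em arms}. The {\em root} of an arm is $a_i$ in $J_i$ and $c_i$ in $L_i$. An arm together with its
root induces two 5-cycles with one common vertex, and this vertex is neither the root nor a
neighbor of the root.
\end{itemize}

\noindent
To obtain $G_n$, join $H_1,\ldots,H_n$ into a chain by identifying $d_i$ with $a_{i+1}$, and add two
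vertices $x$ and $y$, adjacent to its upper and lower boundary, respectively. The proof below does
not depend on which vertices are adjacent to $x$ and $y$.

\begin{theorem}\label{old}
The graph $G_n$ is not prism-hamiltonian for any $n>17$.
\end{theorem}

\proof
Suppose that $C$ is a Hamilton cycle of $G_n\Box K_2$. For $1\leq i<n$ let
$W_i=V(R_i\cup H_{i+1})\setminus\{c_i,d_{i+1}\}$. No vertex lies in three of these sets, and at most
eight edges of $C$ have an end over $\{x,y\}$. Since $n-1>16$, we can fix $i$ so that no edge of $C$
joins a vertex over $W_i$ to a vertex over $\{x,y\}$. The vertex $b=b_{i+1}$ divides the chain into
two sides, and each side contains two arms of $H_{i+1}$.

For each of these four arms, some edge of $C$ joins a vertex over the arm to a vertex over $b$.
Otherwise $C$ leaves the arm only over its root, and $(*)$, applied to $C$ minus an edge at $(x,0)$,
gives a path forbidden by Lemma~\ref{tail}. As only two vertices lie over $b$, these four edges are
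all the edges of $C$ at them.

Delete from $C$ the vertices over $\{b,x,y\}$, and call the remaining paths {\em segments}. Each
segment lies over one side. If on each side the two edges just found led to the same segment, then
$C$ would close up without passing over $x$. So on one side they lead to different segments $P_1$
and $P_2$. The other end of each $P_j$ is followed on $C$ by a vertex over $\{x,y\}$, and therefore
does not lie over $W_i$.

Let $(R,s,t)$ be $(R_i,d_i,c_i)$ or $(R_{i+1},c_{i+1},d_{i+1})$, whichever is on this side. To get
out of $W_i$, each $P_j$ must pass over both $s$ and $t$. Since $P_1$ and $P_2$ are disjoint, $P_j$
has exactly one vertex over $s$ and one over $t$. Let $Q_j$ be its subpath between them. By the
choice of $i$, every vertex over $R-\{s,t\}$ lies on a subpath of $C$ with ends over $\{s,t\}$ and
inner vertices over $R-\{s,t\}$. Such a subpath is part of a segment, so it is $Q_1$ or $Q_2$. Both
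occur, because $R-\{s,t\}$ has two components. Thus $Q_1$ and $Q_2$ partition the vertices of
$R\Box K_2$, contrary to Lemma~\ref{odd}.
\qed

\section{Concluding remarks}

The count in Theorem~\ref{thm} shows more generally that at least $2k-8$ disjoint paths are needed
to cover $G_T\Box K_2$. This number is linear in the order of $G_T$.

If only Hamilton cycles are to be excluded, the smallest example can be reduced. Take $k=5$, and in
one of the six faces of $T$ keep the vertex $s$ but omit the three copies of $Z$. The graph has 86
vertices, and it is 3-connected by the proof of Lemma~\ref{conn}. Deleting the ten vertices over
$V(T)$ from a Hamilton cycle of its prism would leave at most ten paths, while $5\cdot2+1=11$ are
needed. We do not claim that 86 is best possible.

\begin{problem}
Determine the least order of a 3-connected planar graph that is not prism-hamiltonian.
\end{problem}

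\end{document}
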